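\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,bm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hd}{\dim_{\mathcal{H}}}
\newcommand{\dd}{\bm{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\st}{st}

\begin{document}
\title[Generalized Riemann functions and fractional integrals]{Hausdorff dimension of images and graphs of generalized Riemann functions and fractional integrals}
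\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{a,b}(x)=\sum_{n\ge1}n^{-b}e^{2\pi\ii n^ax}$ and $\tau=(2b-1)/(2a)$. For every integer $a\geq2$ and for almost every real $a>1$, we prove that for almost every $b\in(1,a+\frac12)$ the image of $R_{a,b}$ has Hausdorff dimension $\min\{2,1/\tau\}$, its graph has dimension $\min\{1/\tau,3-2\tau\}$, and the graphs of its real and imaginary parts have dimension $2-\tau$. These are the values that Lai, Lau and Zhang conjectured from a model with random phases. The proof uses no self-similarity. It rests on a theorem of Marstrand type, in which the order of fractional integration takes the place of the direction of projection.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A historical account.}
Write $e(t)=e^{2\pi\ii t}$. This paper concerns the deterministic series
\[
R_{a,b}(x)=\sum_{n=1}^\infty\frac{e(n^ax)}{n^b},\qquad a>1,\quad 1<b<a+\tfrac12 .
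\]
The imaginary part of $R_{2,2}$ is the function that Weierstrass attributed to Riemann. Its differentiability was settled by Hardy \cite{Hardy} and Gerver \cite{Ger}, its approximate self-similarity was described by Duistermaat \cite{Du}, and its multifractal spectrum was found by Jaffard \cite{Jaf}. Behind this detailed picture is the transformation law of the theta function.

No such law is available when $a\geq3$. The increments of $R_{a,b}$ are then Weyl sums of degree $a$, whose value distribution is poorly understood. Chamizo and Ubis \cite{CU14} nevertheless showed that series with polynomial frequencies are multifractal in a range of exponents.

\subsection{Hausdorff dimension.}
For the Weierstrass function, the Hausdorff dimension of the graph was first found with random phases by Hunt \cite{Hunt}. The randomness was removed for integer bases by Bara\'nski, B\'ar\'any and Romanowska \cite{BBR}, Shen \cite{Shen}, and Ren and Shen \cite{RS}, and recently for real bases by Iuzhakov \cite{Iu} and Liu \cite{Liu}. These proofs use the fact that the frequencies form a geometric progression.

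For polynomial frequencies, Chamizo, C\'ordoba and Ubis \cite{CC,CU07} computed the box dimension of the real graphs in certain ranges of $b$; see also \cite{WuZ}. Eceizabarrena \cite{Ece} proved the upper bound $4/3$ for the image of a variant of $R_{2,2}$. Lai, Lau and Zhang \cite{LLZ} studied
\[
R_{a,b,\Theta}(x)=\sum_{n=1}^\infty n^{-b}e(n^ax+\theta_n)
\]
with independent uniform phases $\Theta=\{\theta_n\}$. They found the almost sure dimensions of its images and graphs, and conjectured that $R_{a,b}$ obeys the same formulas \cite[Conjecture 6.2]{LLZ}. We know of no earlier determination of any of these Hausdorff dimensions for $R_{a,b}$ with $a\neq2$ in the range above.

\subsection{Main results.}
Changing $b$ amounts to fractional integration. We show that this one parameter can do the work of infinitely many random phases, for a large class of series.

Let $1\le\lambda_1<\lambda_2<\cdots$, and let $c_n\in\mathbb C$ satisfy $\sum|c_n|e^{-\lambda_ny}<\infty$ for all $y>0$. Fix $w>0$. For $z$ in the upper half-plane $\HH$ and $0<\tau<1$, put
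\begin{equation}\label{eq:S}
\Psi(z)=\sum_nc_ne(\lambda_nz),\qquad \psi(z)=(\im z)^w\Psi(z),\qquad S_\tau(x)=\sum_nc_n\lambda_n^{-w-\tau}e(\lambda_nx),
\end{equation}
the last series being summed in the sense of Abel. Let $\varrho$ be the hyperbolic distance on $\HH$. For $\zeta\in\HH$, let $L(\zeta)$ be the least $L\in[0,\infty]$ such that
\begin{equation}\label{eq:L}
|\psi(z)|\le e^{L+\varrho(z,\zeta)}\ \text{ for all }z\in\HH,\qquad \max_{\varrho(z,\zeta)\le L}|\psi(z)|\ge e^{-L}.
\end{equation}
The function $L$ is $1$-Lipschitz for $\varrho$. Write $L_n(x)=L(x+\ii2^{-n})$. We call a compact set $K\subset\R$ {\bf regular} if there is a constant $C_0$ with
\begin{equation}\label{eq:reg}
\sum_{0\le n<N}L_n(x)^2\le C_0N\qquad(x\in K,\ N\ge1).
\end{equation}
Thus $\psi$ has size about $1$ at most scales above each point of $K$. Let $G_f(A)$ denote the graph of $f$ over $A$.

\begin{theorem}\label{thm:main}
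Let $K$ be a regular set whose Hausdorff and Assouad dimensions both equal $\beta>0$. Let $\vartheta$ be a real affine function and $T_\tau=\re(e^{\ii\vartheta(\tau)}S_\tau)$. Then for Lebesgue almost every $\tau\in(0,1)$,
\begin{align*}
\hd S_\tau(K)&=\min\{2,\ \beta/\tau\},&\hd G_{S_\tau}(K)&=\min\{\beta/\tau,\ \beta+2-2\tau\},\\
\hd T_\tau(K)&=\min\{1,\ \beta/\tau\},&\hd G_{T_\tau}(K)&=\min\{\beta/\tau,\ \beta+1-\tau\}.
\end{align*}
\end{theorem}

The condition on the Assouad dimension is automatic if $\hd K=1$, as it will be in our three applications.

\medskip
\noindent{\bf (A). Riemann functions.} This is our principal application.

\begin{theorem}\label{thm:riem}
There is a set $\mathcal A\subset(1,\infty)$ of full Lebesgue measure, containing $k$ and $k/(k-1)$ for every integer $k\ge2$, with the following property. Let $a\in\mathcal A$. Then for almost every $b\in(1,a+\frac12)$ and every non-degenerate interval $I$,
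\begin{align*}
\hd R_{a,b}(I)&=\min\Bigl\{2,\ \frac{2a}{2b-1}\Bigr\},\\
\hd G_{R_{a,b}}(I)&=\min\Bigl\{\frac{2a}{2b-1},\ 3-\frac{2b-1}{a}\Bigr\},\\
\hd G_{\re R_{a,b}}(I)=\hd G_{\im R_{a,b}}(I)&=2-\frac{2b-1}{2a}.
\end{align*}
If moreover $a>2$, the same holds for $R_{a,b,\Theta}$ for \emph{every} fixed real sequence $\Theta$, with a null set of $b$ that may depend on $\Theta$.
\end{theorem}

This proves the three formulas of \cite[Conjecture 6.2(i)]{LLZ} on intervals, for almost all parameters with $a>1$. It does not decide any prescribed value of $b$, and it does not treat arbitrary Borel sets or interior points. The formulas fail for $a=1$, since $R_{1,b}$ is real analytic off $\Z$.

\medskip
\noindent{\bf (B). Fractional integrals.} For a $1$-periodic $f$, let $I^\nu f=\sum_{n\ne0}(2\pi\ii n)^{-\nu}\widehat f(n)e(nx)$ be its Weyl integral of order $\nu$, which is a derivative if $\nu<0$.

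\begin{corollary}\label{cor:frac}
Let $0<H<1$. Let $f$ be a real $1$-periodic function whose oscillation on every interval of length $r\le1$ is comparable to $r^H$. Then
\[
\hd G_{I^\nu f}([0,1])=2-H-\nu\qquad\text{for almost every }\nu\in(-H,1-H).
\]
\end{corollary}

Przytycki and Urba\'nski \cite{PU} showed that the graph of such an $f$ has Hausdorff dimension greater than $1$. For self-affine $f$ it can be less than $2-H$ \cite{Ur}, so ``almost every'' cannot be replaced by ``every'' in Corollary \ref{cor:frac} or in Theorem \ref{thm:main}. For box dimensions of fractional integrals, see \cite{TL}.

\medskip
\noindent{\bf (C). Cusp forms.} The next statement covers, for instance, the coefficients of Ramanujan's discriminant form.

\begin{corollary}\label{cor:cusp}
Let $\sum c_ne(nz)$ be a non-zero holomorphic cusp form of weight $k$ for $\Gamma_0(N)$. For almost every $\tau\in(0,1)$, the function $\sum c_nn^{-k/2-\tau}e(nx)$ satisfies the four formulas of Theorem \ref{thm:main} on $[0,1]$, with $\beta=1$.
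\end{corollary}

To prove Theorem \ref{thm:main} we regard $t\mapsto S_t(x)$ as a family of analytic curves indexed by $x$. A drop in dimension means that many of these curves meet. We show that, in a suitably extremal range of scales, they must then be tangent to a common ruled surface to arbitrarily high order. Analytic continuation in $t$ rules this out.

The geometric part follows the plan of Katz and Tao that Wang and Zahl \cite{WZ} carried out for sticky Kakeya sets. From there we take the use of an extremal configuration, the passage to a twisted projection, and the appeal to radial projections, for which the underlying theorem is due to Orponen, Shmerkin and Wang \cite{OSW}. Our family of curves is infinite-dimensional, which leads to the induction on the order of tangency and to Section \ref{sec:rigid}. Related projection theorems are those of Hochman and Shmerkin \cite{HS}, Wu \cite{Wu}, and Gan, Guo and Wang \cite{GGW}. The two deep results that we quote are the Furstenberg set estimate of Ren and Wang (Theorem \ref{thm:RW}) and the paucity of equal sums of two powers (Theorem \ref{thm:pau}).

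Section \ref{sec2} contains the upper bounds. Section \ref{sec3} proves the lower bound in a single range of scales, and Section \ref{sec4} deduces Theorem \ref{thm:main}. In Section \ref{sec5} we construct regular sets and prove the three applications. Section \ref{sec6} lists open questions.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. A dyadic interval of level $n$ is a set $[k2^{-n},(k+1)2^{-n})$, and $I_n(x)$ is the one containing $x$. If a dyadic interval $J$ meets $K$, we put $x_J=\min(K\cap J)$.

\section{H\"older continuity and upper bound}\label{sec2}

For $0<\re t<1$, define
\[
F_t(x)=\int_0^\infty\psi(x+\ii y)\,y^{t-1}\,dy .
\]

\begin{lemma}\label{lem:holder}
Let $K$ be regular. For $x\in K$, the function $F_t(x)$ is holomorphic in $t$, and $S_t(x)=(2\pi)^{t+w}\Gamma(t+w)^{-1}F_t(x)$. If $x,x'\in K$, $n\ge0$ and $|x-x'|\le2^{-n}$, then for every $q\geq0$, locally uniformly in $t\in(0,1)$,
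\begin{equation}\label{eq:holder}
|\partial_t^q(F_t(x)-F_t(x'))|\lesssim_q2^{-nt}e^{C\sqrt n}.
\end{equation}
Consequently the upper bounds in Theorem \ref{thm:main} hold for every $\tau$.
\end{lemma}

\begin{proof}
The function $\psi$ is bounded on $\{\im z\ge1/4\}$. For $j\geq0$, \eqref{eq:L} and \eqref{eq:reg} give $|\psi|\lesssim\exp\sqrt{C_0(j+1)}$ within bounded hyperbolic distance of $x+\ii2^{-j}$. This proves convergence. The formula for $S_t$ holds termwise at $x+\ii\eta$, with $\Psi(x+\ii\eta+\ii y)y^{t+w-1}$ as integrand, and we let $\eta\to0$ by dominated convergence.

For $y\approx2^{-j}$ with $j\le n$, Cauchy's estimate gains a factor $2^{j-n}$ in $\psi(x+\ii y)-\psi(x'+\ii y)$. Differentiating in $t$ inserts $(\log y)^q$. Summing over $j$, with $\sqrt{j+1}\le\sqrt n+\sqrt{|j-n|+1}$, gives \eqref{eq:holder}. So $S_\tau|_K$ is H\"older of every order less than $\tau$, and the upper bounds are standard \cite[Chapter 10]{Kahane}.
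\end{proof}

On a whole interval, $R_{a,b}$ need not have this H\"older exponent. We use a mean square bound instead. Estimates of this kind are known for Besov spaces \cite{CaCa}.

\begin{lemma}\label{lem:upper}
For all $a>1$, $1<b<a+\frac12$ and $\Theta$, the upper bounds in Theorem \ref{thm:riem} hold for $f=R_{a,b,\Theta}$.
\end{lemma}

\begin{proof}
Let $\tau=(2b-1)/(2a)$, extend $f$ holomorphically to $\HH$, and assume $I$ is bounded. The frequencies are $1$-separated, so on any bounded interval
\[
\int|f'(x+\ii y)|^2dx\lesssim\sum_n n^{2a-2b}e^{-4\pi n^ay}\lesssim y^{2\tau-2}.
\]
For dyadic $J$ let $\omega_J=|J|\sup\{|f'(x+\ii y)|:x\in J,\ |J|/2\le y\le|J|\}$ and $z_J=\inf J+\ii|J|$. By the sub-mean value inequality,
\begin{equation}\label{eq:omega}
\sum_J\omega_J^2\lesssim2^{j(1-2\tau)},
\end{equation}
where $J$ runs over the intervals of level $j$ that meet $I$.

Put $r_j(x)=\sum_{k\ge j}\omega_{I_k(x)}$. This is positive, and it is finite because $\sum n^{-b}<\infty$. Also $|f(x)-f(z_{I_j(x)})|\le2r_j(x)$. We have $r_j(x)\le j^2\omega_{I_j(x)}$ for infinitely many $j$. Otherwise $r_{j+1}\ge(1-j^{-2})r_j$ for large $j$, and $r_j$ would not tend to $0$. Hence each point of the graph lies in infinitely many of the sets $J\times \overline B(f(z_J),2j^2\omega_J)$.

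Let $d=2$ for $f$, and $d=1$ for its real or imaginary part. By \eqref{eq:omega}, the corresponding sets of level $j$ are covered by
\[
\lesssim\sum_J(1+j^22^j\omega_J)^d\lesssim j^42^{j(1+d-d\tau)}
\]
cubes of side $2^{-j}$. This gives the bounds $2-\tau$ and $3-2\tau$. If $1/\tau<p\le2$, the $p$th powers of the diameters of the sets of level $j$ sum to $O(j^42^{j(1-p\tau)})$. So the graph and the image have dimension at most $1/\tau$ when $\tau>1/2$. When $\tau\le1/2$ we have $2\le3-2\tau\le1/\tau$, and nothing more is needed.
\end{proof}

\section{Lower bound of Hausdorff dimension}\label{sec3}

In this section $K$ and $\beta$ are as in Theorem \ref{thm:main}, $\tau\in(0,1)$ is fixed, and $\kappa=\beta/\tau$.

\subsection{Non-collinearity}\label{sec:rigid}
We first show that the fractional integrals of a rough holomorphic function cannot all map a perfect set into lines. Let $L^\Phi$ be defined by \eqref{eq:L} with $\Phi$ in place of $\Psi$.

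\begin{lemma}\label{lem:rigid}
Let $\Phi$ be holomorphic on $\HH$, and let $E\subset\R$ be a compact perfect set containing $0$. Suppose that $L_j^\Phi(u)\le M\sqrt{1+|j|}$ for all $u\in E$ and $j\in\Z$. Put
\[
G_t(u)=\int_0^\infty\bigl(\Phi(u+\ii y)-\Phi(\ii y)\bigr)y^{t+w-1}dy .
\]
Then for some $t\in(0,1)$, the set $G_t(E)$ is not contained in a line.
\end{lemma}

\begin{proof}
Suppose that every $G_t(E)$ lies in a line. The hypothesis and Cauchy's estimates give, for $u\in E$ and $z$ in a bounded subset of $\overline\HH$,
\[
|\Phi^{(q)}(z+\ii y)|\le y^{-w-q+o(1)}\ \ (y\to\infty),\qquad
|\Phi(u+\ii y)|\le y^{-w-o(1)},\ \ |\Phi(z+\ii y)|\lesssim y^{-w-1}\ \ (y\to0).
\]
For an integer $k\geq 0$, define
\[
G_{t,k}(z)=\int_0^\infty\Bigl(\Phi(z+\ii y)-\mathbf 1_{y>1}\sum_{q\le k}\Phi^{(q)}(\ii y)\frac{z^q}{q!}\Bigr)y^{t+w-1}dy .
\]
For $z\in E$ this is holomorphic in $0<\re t<k+1$. For $0<t<1$ it differs from $G_t(z)$ by a polynomial in $z$ of degree at most $k$. Let $A(t)$ and $B(t)$ be two divided differences of $G_{t,k}$ of order $k+1$ at points of $E$. Then $\im(A\overline B)$ vanishes on $(0,1)$, hence on $(0,k+1)$. So for each $t\in(0,k+1)$, all these divided differences lie on one line through $0$.

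Fix an integer $k_0>w+1$. For $k\ge k_0$ take $t=k-w$. Then $G_{t,k}$ is continuous on $\overline\HH$, and integration by parts gives $G_{t,k}^{(k+1)}=\ii^k(k-1)!\,\Phi'$ on $\HH$. Let $\Phi_k$ be the $k$-fold primitive of $\Phi$ based at $\ii$. It follows that $\Phi_k$ is continuous on $\overline\HH$, and that
\[
H_k=\re(\xi_k\Phi_k)-P_k\quad\text{vanishes on }E
\]
for some $|\xi_k|=1$ and some real polynomial $P_k$ of degree at most $k$.

On $\R$ the function $H_k$ is of class $C^{k-k_0}$. Since $E$ is perfect, its derivatives up to that order vanish on $E$. The last of them is $h_k=\re(\xi_k\Phi_{k_0})-p_k$, where $\deg p_k\le k_0$. Let $J$ be the convex hull of $E$. Integration by parts gives
\[
\int_Jh_k(x)x^q\,dx=0\qquad(0\le q<k-k_0).
\]
Pass to a subsequence with $\xi_k\to\xi$. As $h_k$ vanishes on the infinite set $E$, the $p_k$ converge to a real polynomial $p$. All moments of $\re(\xi\Phi_{k_0})-p$ on $J$ vanish, so this function is zero on $J$. By Schwarz reflection $\Phi_{k_0}$, and hence $\Phi$, continues holomorphically across the interior of $J$.

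Take $u\in E$ in that interior. Near $u$ we get $(\im z)^w|\Phi(z)|\lesssim(\im z)^w$. This contradicts the second condition in \eqref{eq:L} at $u+\ii2^{-j}$ for large $j$.
\end{proof}

By compactness we obtain a finite version, which involves boundedly many derivatives in $t$.

\begin{proposition}\label{prop:nondeg}
Given $\eta,c>0$, there are $\theta>0$ and $r\in\N$ with the following property. Let $m\ge r$, $0\le l\le m^2/r$ and $|s-\tau|\le1/r$. Let $\mathcal X\subset K$ consist of at least $2^{\eta m}$ points which lie in one dyadic interval of level $l$, lie in distinct intervals of level $l+m$, and satisfy $\sum_{l\le n<l+m}L_n(x)^2\le cm$. Then there are $n\in[l,l+(1-\theta)m]$ and $x_0,x_1,x_2\in\mathcal X$ in one interval of level $n$ such that
\[
\mathcal D(t)=4^{nt}\im\Bigl[(F_t(x_1)-F_t(x_0))\overline{(F_t(x_2)-F_t(x_0))}\Bigr]
\]
satisfies $\max_{q\le r}|\mathcal D^{(q)}(s)|\ge1/r$.
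\end{proposition}

\begin{proof}
We first select a level at which to magnify. Let $\mu$ be the uniform probability measure on $\mathcal X$. For $l\le n<l+m$ put $g_n(x)=\log_2\bigl(\mu(I_n(x))/\mu(I_{n+1}(x))\bigr)$. Then $\sum_ng_n\ge\eta m$ and $\mu(g_n>T)\le2^{1-T}$. So for some $T=T(\eta)$ the truncations $\bar g_n=\min\{g_n,T\}$ satisfy $\int\sum_n\bar g_n\,d\mu\ge\eta m/2$. Put $\theta=\eta/(20T)$ and $M^2=2c/\theta$. Consider the following conditions on $(x,n)$:
\begin{enumerate}[(i)]
\item $\sum_{n\le q<n+j}\bar g_q(x)\ge\eta j/4$ for $1\le j\le l+m-n$;
\item $L_q(x)\le M\sqrt{1+|q-n|}$ for $l\le q<l+m$;
\item $l+\theta m\le n\le l+(1-\theta)m$.
\end{enumerate}
As in Pliss's lemma, the $n$ that fail (i) can be covered, from left to right, by disjoint blocks on which $\bar g$ has mean less than $\eta/4$. Hence on average over $x$ at least $\eta m/(4T)=5\theta m$ values of $n$ satisfy (i). At most $2\sum_qL_q^2/M^2\le\theta m$ values fail (ii). For large $m$, at most $3\theta m$ fail (iii). So there are a level $n$ and an interval $J$ of that level in which the points satisfying (i)--(iii) have relative $\mu$-measure at least $\theta$. Call these points selected.

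Suppose that the conclusion fails, with this $\theta$, for every large $r$. For each counterexample choose $n$, $J$ and a selected point $x_0$, and put $\Phi_r(z)=2^{-nw}\Psi(x_0+2^{-n}z)$. Let $\mu_r$ be the restriction of $\mu/\mu(J)$ to the selected points, transported by $x\mapsto2^n(x-x_0)$. By (ii) we may assume that $\Phi_r\to\Phi$ locally uniformly and that $\mu_r$ converges weakly. By (i) and (iii) the limit measure has no atoms. Its support $E$ is therefore a non-empty perfect set. Each $u\in E$ is a limit of rescaled selected points $x_r(u)$. Replacing $x_0$ by one such sequence, we may assume $0\in E$. By (ii), $L^\Phi_j(u)\le M\sqrt{1+|j|}$ for all $u\in E$ and $j\in\Z$.

If $n+j\geq0$ lies outside $[l,l+m)$, then $|j|\ge\theta m$, and \eqref{eq:reg} gives
\[
L_{n+j}(x)\le\sqrt{C_0(l+m+|j|+1)}=o(1)|j|\qquad(r\to\infty).
\]
At heights greater than $1$, the function $\psi$ is bounded. These bounds and (ii) allow dominated convergence, with Cauchy's estimate used as in Lemma \ref{lem:holder}. We obtain $2^{nt}(F_t(x_r(u))-F_t(x_0))\to G_t(u)$ locally uniformly in $0<\re t<1$. Therefore, for $u,u'\in E$, every derivative of $\im(G_t(u)\overline{G_t(u')})$ vanishes at $t=\tau$. This function is real analytic on $(0,1)$, so it is zero, contrary to Lemma \ref{lem:rigid}.
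\end{proof}

\subsection{Coarse dimension}
The next arguments count configurations up to factors $2^{o(m)}$. To avoid repeated pigeonholing we use Hrushovski's coarse pseudofinite dimension \cite{Hr}; see also \cite[Section 2]{BB}. It obeys the same rules as normalized conditional entropy.

Equip the ordered field $\R$ with $\Z$, $K$, $\tau$, $\vartheta$, the elementary functions, $F$, and the sums in \eqref{eq:reg}. Enlarge the language, keeping it countable, so that the number of solutions of any formula, when finite, is a definable function of its parameters. Let ${}^*\R$ be an ultrapower along a non-principal ultrafilter on $\N$. It is saturated in the following sense: countably many formulas have a common solution whenever each finite subfamily does. We write $\st$ for the standard part.

Fix an infinite integer $m$ and put $\eps=2^{-\tau m}$. All formulas may use a fixed finite tuple containing $m$, called the base. For finite tuples $u,C$ put
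\[
\dd(u/C)=\inf\Bigl\{\st\frac{\log\#A}{\log(1/\eps)}:\ u\in A,\ A\text{ hyperfinite and definable from }C\Bigr\}.
\]
We omit $C$ if it is empty. Tuples to the left of the slash will always have finite dimension. A {\bf copy} of $u$ over $C$ is a tuple that satisfies the same formulas with parameters $C$. We use three facts.

\begin{enumerate}[(D1)]
\item $\dd(u,u'/C)=\dd(u/C)+\dd(u'/u,C)$, and enlarging $C$ does not increase $\dd(u/C)$.
\item The statement $\dd(u/C)\ge h$ is a countable conjunction of formulas in $u$, $C$ and the base. In particular, copies have the same dimension.
\item A set definable from $C$ with at least $\eps^{-h+o(1)}$ elements contains a point $u$ with $\dd(u/C)\ge h$. Given $u,C,D$, there is a copy $u'$ of $u$ over $C$ with $\dd(u'/C,D)=\dd(u/C)$.
\end{enumerate}

For ``$\le$'' in (D1), combine nearly optimal sets for $u$ and $u'$, discarding the fibres that are too large. For ``$\ge$'', note that at most $\eps^h\#A$ fibres of a set $A$ of pairs have size at least $\eps^{-h}$. The formulas in (D2) say, for each formula $\varphi$ and rational $h'<h$, that if $\varphi(u,C)$ holds then $\varphi(\cdot,C)$ has at least $\eps^{-h'}$ solutions. Finally, (D3) follows from saturation, since a set cannot be covered by finitely many sets of smaller exponent. If $u$ is a function of $(x,C)$, saturation also shows that $u'$ comes from a copy of $x$.

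We say that $u$ is {\bf determined} by $C$ if $\dd(u/C)=0$. Adding such a $u$ to $C$ changes no dimension. We write $u\perp_CD$ if $\dd(u/C,D)=\dd(u/C)$. By (D1), this relation is symmetric for tuples of finite dimension, and it passes from $u$ to anything determined by $(u,C)$. In particular:
\begin{equation}\label{eq:both}
\text{if $u\perp_Cu'$, anything determined both by $(u,C)$ and by $(u',C)$ is determined by $C$.}
\end{equation}

For a vector $u$, put $v(u)=\st(\log|u|/\log\eps)$, and write $u=\tO(\eps^j)$ if $v(u)\ge j$. Let $[u]_j$ be $u$ with each coordinate rounded down to a multiple of $2^{-\lfloor j\tau m\rfloor}$. If $u-u'=\tO(\eps^j)$, then $[u]_j$ and $[u']_j$ determine each other. Integers bounded by a fixed power of $m$ have dimension zero, and dimensions involving $[u]_j$ are Lipschitz in $j$. So we may use any standard real numbers as indices.

We need the case $t=1$ of \cite[Theorem 4.1]{RW}. A non-empty family $\mathcal P$ of dyadic $\Delta$-squares is a $(\Delta,\varsigma,A)$-set if every ball of radius $r\in[\Delta,1]$ meets at most $Ar^\varsigma\#\mathcal P$ of them. A dyadic $\Delta$-tube is the union of the lines whose slope and intercept lie in a dyadic $\Delta$-square of $[-1,1]\times\R$. It is identified with that square.

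\begin{theorem}[Ren--Wang]\label{thm:RW}
For $0<\varsigma\le1$ and $\eta>0$ there is $\eta'>0$ such that the following holds for small $\Delta$. Let $\mathcal P$ be a $(\Delta,1,\Delta^{-\eta'})$-set of squares in $[0,1)^2$, and let $\mathcal T$ be a family of dyadic $\Delta$-tubes. Suppose that each $p\in\mathcal P$ meets all members of some $(\Delta,\varsigma,\Delta^{-\eta'})$-set of $M$ tubes from $\mathcal T$. Then $\#\mathcal T\gtrsim M\Delta^{-(1+\varsigma)/2+\eta}$.
\end{theorem}

The next lemma is a form of the radial projection theorem of \cite{OSW}.

\begin{lemma}\label{lem:radial}
Let $B,B'\in{}^*\R^2$ satisfy $v(B),v(B')\ge0$, and let the difference of their first coordinates have $v=0$. Suppose that $[B]_1\perp_C[B']_1$ and that $\dd([B]_j/C),\dd([B']_j/C)\ge j$ for $0\le j\le1$. Let $\lambda$ be the slope of the line through $B$ and $B'$. Then either $[\lambda]_j$ is determined by $C$ for some $j>0$, or $\dd([\lambda]_j/C,[B]_1)=j$ for all $j\in[0,1]$.
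\end{lemma}

\begin{proof}
Add $C$ to the base. After scaling the axes by factors $2^{o(m)}$ and translating, we may assume $B,B'\in[0,1)^2$ and $|\lambda|<1$. Let $\ell$ be the pair formed by the slope and the intercept, and put
\[
f(j)=\dd([\ell]_j/[B]_1)=\dd([\lambda]_j/[B]_1),\qquad f'(j)=\dd([\ell]_j/[B']_1).
\]
By (D1) and independence,
\begin{equation}\label{eq:ff}
\dd([\ell]_j)-f'(j)=\dd([B']_1)-\dd([B']_1/[\ell]_j)\le\dd([B']_1/[B]_1)-\dd([B']_1/[B]_1,[\ell]_j)\le f(j).
\end{equation}

Suppose that $f'>0$ on $(0,1]$. Take a copy $\tilde\ell$ of $\ell$ over $[B']_1$ with $[\tilde\ell]_1\perp_{[B']_1}[\ell]_1$. By \eqref{eq:both}, the difference of their slopes has $v=0$. So $[\ell]_j$ and $[\tilde\ell]_j$ determine $[B']_j$, and
\[
2\dd([\ell]_j)\ge\dd([\ell]_j,[\tilde\ell]_j)\ge j+2f'(j).
\]
By \eqref{eq:ff}, $f(j)\ge j/2$. The same holds with $f$ and $f'$ exchanged. Hence either $f(j)=f'(j)=0$ for some $j>0$, in which case \eqref{eq:ff} gives the first alternative, or
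\[
\varsigma=\inf_{0<j\le1}\min\{f(j),f'(j)\}/j\in[\tfrac12,1].
\]

In the second case fix $j$. Let $\Delta=2^{-\lfloor j\tau m\rfloor}$, and regard $p=[B]_j$ as a square and $T=[\ell]_j$ as a tube meeting it. Put $h=\dd(T/p)\ge f(j)$. For $0\le i\le j$ we have $\dd(T/p,[\ell]_i)\le h-\varsigma i$. Let $\eta>0$ be standard. Intersect definable sets that nearly realize $\dd(T)$ and these dimensions, for $i$ in a fine finite net. This gives a family of tubes, definable from $p$, containing $T$, and with the following properties:
\begin{itemize}
\item its members meet $p$ and lie in a set $\mathcal T$, definable from the base, with $\#\mathcal T\le\eps^{-\dd(T)-\eta}$;
\item it has at least $M=\lceil\eps^{-h+\eta}\rceil$ members, and at most $\eps^{-h+\varsigma i-\eta}$ in any ball of radius $\eps^i$.
\end{itemize}
Any $M$ of its members form a $(\Delta,\varsigma,\eps^{-3\eta})$-set. After making the exponents rational, the squares for which the same formula defines a family with these properties form a definable set containing $p$. Since $\dd(p/[B]_i)\le\dd(p)-i$, the same procedure finds a $(\Delta,1,\eps^{-3\eta})$-set of such squares. Transferring Theorem \ref{thm:RW} to ${}^*\R$ and letting $\eta\to0$, we get
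\[
\dd([\ell]_j)\ge f(j)+(1+\varsigma)j/2.
\]
By \eqref{eq:ff}, $f'(j)\ge(1+\varsigma)j/2$. By symmetry the same holds for $f$. Thus $\varsigma\ge(1+\varsigma)/2$, and $\varsigma=1$.
\end{proof}

\subsection{Windows and rates}
Fix $d\in\{1,2\}$. Put $f_t=F_t$ if $d=2$, and $f_t=\re(e^{\ii\vartheta(t)}F_t)$ if $d=1$.

A {\bf window} is a triple $(l,m,x)$, where $l\geq0$ and $m$ are integers of ${}^*\R$, $m$ is infinite, $l/m^2$ is infinitesimal, and $x\in{}^*K$. Its base is $(l,m,I_l(x))$, and its {\bf cost} is $\st\bigl(m^{-1}\sum_{l\le n<l+m}L_n(x)^2\bigr)$. For $0\le j\le1$ put $X_j=I_{l+\lfloor jm\rfloor}(x)$. Since $K$ has Assouad dimension $\beta$,
\begin{equation}\label{eq:ass}
\dd(X_j/X_i)\le\kappa(j-i)\qquad(i\le j).
\end{equation}
A {\bf parameter} for the window is a finite tuple $\sigma=(s,\dots)$ such that $v(\sigma)\ge0$, $s-\tau$ is infinitesimal, and
\[
\dd([s]_1)=1,\qquad\dd(X_1/\sigma)=\kappa .
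\]
Then $X_1\perp\sigma$, $\dd([s]_j/X_1)=j$ and $\dd(X_j/X_i,\sigma)=\kappa(j-i)$.

Let $\Lambda=2^{\lfloor ls\rfloor}$, which has dimension zero. For $y\in{}^*K\cap X_0$ put
\[
U_y(t)=\Lambda\bigl(f_t(y)-f_t(x_{X_0})\bigr).
\]
By \eqref{eq:holder}, if $y,y'$ lie in one interval of level $l+\lfloor jm\rfloor$ and $v(t-s)>0$, then
\begin{equation}\label{eq:U}
U_y^{(q)}(t)-U_{y'}^{(q)}(t)=\tO(\eps^j)\qquad\text{for every standard }q.
\end{equation}
We consider two kinds of vector $W_x$.
\begin{itemize}
\item The {\bf jet} of order $r$ is $W_x=(U_x^{(q)}(s))_{q\le r}$.
\item Let $d=2$, and let $P_x,Q_x$ be the real and imaginary parts of $U_x$, in either order. Let $\sigma=(s,\rho_0,\dots,\rho_r)$ and $\rho(t)=\sum\rho_qt^q$. The {\bf twist} of order $r$ is the list $W_x$ of the coefficients of $1,t,\dots,t^r$ in $P_x(s+t)+\rho(t)Q_x(s+t)$.
\end{itemize}
By \eqref{eq:U}, $[W_x]_j$ is determined by $(X_j,[\sigma]_j)$. The {\bf rate} of $W$ is $\dd([W_x]_1/\sigma)$.

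The {\bf subwindow} $[i,j]$ is the window $(l+\lfloor im\rfloor,\lfloor jm\rfloor-\lfloor im\rfloor,x)$. Passing to it amounts to conditioning on $X_i$ and dividing dimensions by $j-i$. So a parameter remains a parameter. As $W$ is linear in $U$, its rate in the subwindow is
\begin{equation}\label{eq:rate}
\frac{\dd([W_x]_j/X_i,\sigma)}{j-i}=\kappa-\frac{\dd(X_j/X_i,\sigma,[W_x]_j)}{j-i}.
\end{equation}
This formula also applies when $\sigma$ is a parameter for the subwindow only. For $i\le j\le k$, (D1) gives
\begin{equation}\label{eq:super}
\dd([W_x]_k/X_i,\sigma)\ge\dd([W_x]_j/X_i,\sigma)+\dd([W_x]_k/X_j,\sigma).
\end{equation}

\begin{lemma}\label{lem:high}
Given $\eta>0$ and $c<\infty$, there is $r$ such that in every window of cost at most $c$, and for every parameter, each jet and each twist of order $r$ has rate greater than $\kappa-\eta$.
\end{lemma}

\begin{proof}
Take $\theta$ and $r$ from Proposition \ref{prop:nondeg}, applied to $\tau\eta/2$ and $c+1$. If the rate is at most $\kappa-\eta$, then $\dd(X_1/\sigma,[W_x]_1)\ge\eta$. So at least $2^{\tau\eta m/2}$ intervals of level $l+m$ in $X_0$ contain a point $y\in{}^*K$ with $[W_y]_1=[W_x]_1$ and $\sum_{l\le n<l+m}L_n(y)^2\le(c+1)m$. Choose one point in each. The transferred proposition gives $n$, $x_0,x_1,x_2$ and $\mathcal D$. Put $i=\st((n-l)/m)\le1-\theta$, and let
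\[
g_k(t)=\Lambda\bigl(F_{s+t}(x_k)-F_{s+t}(x_0)\bigr),\qquad k=1,2.
\]
In the following estimates we refer to Taylor coefficients at $t=0$ of order at most $r$. We have $g_k=\tO(\eps^i)$ and $\re(pg_k)=\tO(\eps)$, where $p(t)$ is one of $1$, $e^{\ii\vartheta(s+t)}$, $1-\ii\rho(t)$ and $\rho(t)-\ii$. Hence
\[
|p|^2\im(g_1\overline{g_2})=\im(pg_1)\re(pg_2)-\re(pg_1)\im(pg_2)=\tO(\eps^{1+i}).
\]
Since $|p(0)|\ge1$, we have $|p|^{-2}=\tO(1)$. Also $4^{n(s+t)}\Lambda^{-2}=\tO(\eps^{-2i})$. So $\mathcal D(s+t)=\tO(\eps^{1-i})$ has infinitesimal coefficients, a contradiction.
\end{proof}

The next lemma describes two typical points with the same value of $W$. For a copy $y$ of $x$ we write $Y_j=I_{l+\lfloor jm\rfloor}(y)$.

\begin{lemma}\label{lem:coll}
Suppose that $W$ has rate at most $\gamma$ in a window and at least $\gamma$ in all its subwindows. Let $C=(\sigma,[W_x]_1)$, and let $y$ be a copy of $x$ over $C$ with $Y_1\perp_CX_1$. Then all these rates equal $\gamma$, $W_y-W_x=\tO(\eps)$, and for $0\le j\le1$,
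\begin{equation}\label{eq:coll}
\dd(Y_j/X_1,\sigma)=\dd(Y_j/C)=\dd(Y_j/\sigma,[W_y]_j)=\dd(Y_j/X_j,[\sigma]_j)=(\kappa-\gamma)j .
\end{equation}
The same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
The rates equal $\gamma$ by \eqref{eq:super}. By (D1),
\[
\dd(Y_j/C)=\kappa j+\gamma(1-j)-\gamma,\qquad\dd(Y_j/\sigma,[W_y]_j)=\kappa j-\gamma j.
\]
The first equality in \eqref{eq:coll} holds because $(X_1,\sigma)$ determines $C$ and $Y_j\perp_CX_1$. Finally, $[W_y]_j$ is determined by $(X_j,[\sigma]_j)$ and by $(Y_j,[\sigma]_j)$. Therefore
\[
\dd(Y_j/X_1,\sigma)\le\dd(Y_j/X_j,[\sigma]_j)\le\dd(Y_j/[\sigma]_j)-\dd([W_y]_j/[\sigma]_j)\le(\kappa-\gamma)j.\qedhere
\]
\end{proof}

\subsection{Lower bound of the rate}

\begin{theorem}\label{thm:rate}
In every window of finite cost, and for every parameter $s$, the rate of $U_x(s)$ is at least $\min\{d,\kappa\}$.
\end{theorem}

\begin{proof}
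Suppose not.

\smallskip
\noindent{\bf Step 1: an extremal window.}
Let $\mathcal Z$ be the set of $(\alpha,c)\in[0,\infty)^2$ for which some window of cost at most $c$ has a parameter $s$ such that $U_x(s)$ has rate at most $\alpha$. The condition on the rate says that $\dd(X_1/s,[U_x(s)]_1)\ge\kappa-\alpha$. By (D2), all the requirements form a countable list of formulas in $(l,m,x,s)$. If $(\alpha,c)$ is a limit of points of $\mathcal Z$, every finite part of its list is satisfiable. So $\mathcal Z$ is closed, by saturation.

Choose $\eta>0$ such that $\alpha+\eta c<\min\{d,\kappa\}$ at some point of $\mathcal Z$. Among the points of $\mathcal Z$ that minimize $\alpha+\eta c$, let $(\alpha,c)$ have the least $c$. Then $\alpha<\min\{d,\kappa\}$. Take a window realizing $(\alpha,c)$ and cut it into finitely many subwindows. The weighted mean of their costs is $c$. By \eqref{eq:super}, the weighted mean of their rates is at most $\alpha$. So each of them minimizes $\alpha+\eta c$, each has cost at least $c$, and hence each has cost exactly $c$.

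Call a window {\bf good} if all its subwindows have cost $c$. This property passes to subwindows and to copies of $x$. We have found a good window in which $U_x(s)$ has rate $\alpha$. By minimality,
\begin{equation}\label{eq:good}
\text{in every good window, for every parameter, $U_x(s)$ has rate at least $\alpha$.}
\end{equation}
Additional entries of $\sigma$ do not affect this rate, because $X_1\perp_s\sigma$.

\smallskip
\noindent{\bf Step 2: a transversal derivative.}
Suppose that $r\ge1$ and that the jet $W$ of order $r-1$ has rate at most $\alpha$ in a good window with parameter $\sigma=s$. This is true for $r=1$. By \eqref{eq:good}, Lemma \ref{lem:coll} applies with $\gamma=\alpha$. Put $g=U_y-U_x$.

If $g^{(r)}(s)=\tO(\eps^j)$ for some $j\in(0,1]$, then $[U_x^{(r)}(s)]_j$ is determined by $C$, by \eqref{eq:both}. By \eqref{eq:rate} and \eqref{eq:coll}, the jet of order $r$ then has rate at most $\alpha$ in the subwindow $[0,j]$, and we repeat the argument there. As $\alpha<\kappa$, Lemma \ref{lem:high} shows that this process stops. So for some $r\geq1$ we have, in a good window,
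\begin{equation}\label{eq:trans}
g^{(q)}(s)=\tO(\eps)\quad(q<r),\qquad v(g^{(r)}(s))=0 .
\end{equation}

Let $s'=[s]_{1/2}$ and $D=(X_1,Y_{1/2},s')$. By \eqref{eq:coll}, $Y_{1/2}\perp_{X_1,s'}s$, so $\dd([s]_1/D)=1/2$. Taylor's formula gives
\[
g^{(r-1)}(s')+g^{(r)}(s')(s-s')=\tO(\eps).
\]
Hence $[s]_1$ is determined by $(D,Y_1)$. Using \eqref{eq:coll} again,
\begin{equation}\label{eq:gain}
\dd(Y_1/D)=\tfrac12+\dd(Y_1/D,[s]_1)\ge\tfrac12(1+\kappa-\alpha).
\end{equation}
By \eqref{eq:ass} the left side is at most $\kappa/2$, so $\alpha\ge1$. This finishes the proof when $d=1$. From now on $d=2$ and $\gamma=\alpha-1\in[0,1)$.

\smallskip
\noindent{\bf Step 3: a twist of order zero.}
Order the components $P,Q$ so that those of $g$ satisfy $|g_P^{(r)}(s)|\le|g_Q^{(r)}(s)|$. Put
\[
\rho_0=\bigl[-g_P^{(r)}(s)/g_Q^{(r)}(s)\bigr]_{1/2},\qquad\sigma'=(s',\rho_0),\qquad W'_y=P_y(s')+\rho_0Q_y(s').
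\]
By \eqref{eq:trans}, $g(s')=g^{(r)}(s)(s'-s)^r/r!+\tO(\eps)$. Thus $W'_y-W'_x=\tO(\eps)$.

The number $\rho_0$ is determined by $(X_{1/2},Y_{1/2},s')$, and $X_{1/2}\perp_{Y_{1/2},s'}Y_1$ by \eqref{eq:coll}. So $\dd(Y_1/Y_{1/2},\sigma')=\kappa/2$. Also $\dd(s'/Y_{1/2})=1/2$. Hence $\sigma'$ is a parameter for the subwindow $[\frac12,1]$ of $(l,m,y)$. Both $\sigma'$ and $[W'_y]_1$ are determined by $D$. By \eqref{eq:gain} and \eqref{eq:rate}, the twist $W'$ has rate at most $\gamma$ in this good window.

\smallskip
\noindent{\bf Step 4: raising the order.}
Suppose that a twist $W$ of some order $r\geq0$ has rate at most $\gamma$ in a good window. We shall find a twist of order $r+1$ with the same property. As $\gamma<\kappa$, iteration then contradicts Lemma \ref{lem:high}.

The pair $([W_x]_j,[Q_x(s)]_j)$ determines $[U_x(s)]_j$ over $\sigma$, and $\dd([Q_x(s)]_j/X_i,\sigma)\le j-i$. By \eqref{eq:good}, $W$ has rate at least $\gamma$ in every subwindow. Take $C$ and $y$ from Lemma \ref{lem:coll}. The same observation gives $\dd([Q_x(s)]_j/\sigma,[W_x]_j)\ge\alpha j-\gamma j=j$. By \eqref{eq:coll}, $X_j\perp_{\sigma,[W_x]_j}C$, so
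\[
\dd([Q_x(s)]_j/C)=j\qquad(0\le j\le1).
\]
In particular $v(Q_y(s)-Q_x(s))=0$, by \eqref{eq:both}. Let $V_x$ be the coefficient of $t^{r+1}$ in $P_x(s+t)+\rho(t)Q_x(s+t)$. Apply Lemma \ref{lem:radial} to $B=(Q_x(s),-V_x)$ and $B'=(Q_y(s),-V_y)$, so that
\[
V_x+\lambda Q_x(s)=V_y+\lambda Q_y(s).
\]

\emph{Case 1: $[\lambda]_{2j}$ is determined by $C$ for some $j\in(0,\frac12]$.} By \eqref{eq:both}, $[V_x+\lambda Q_x(s)]_{2j}$ is determined by $C$. Put $\rho_{r+1}=[\lambda]_j$ and $\sigma^+=(\sigma,\rho_{r+1})$, and let $W^+$ be the resulting twist of order $r+1$. The number $\rho_{r+1}$ is determined by $(X_j,Y_j,\sigma)$, and $Y_j\perp_{X_j,\sigma}X_1$ by \eqref{eq:coll}. So $\sigma^+$ is a parameter for the subwindow $[j,2j]$. The new coordinate of $W_x^+$ is
\[
(V_x+\lambda Q_x(s))+(\rho_{r+1}-\lambda)Q_x(s),
\]
where $\rho_{r+1}-\lambda=\tO(\eps^j)$. Hence $\sigma^+$ and $[W_x^+]_{2j}$ are determined by $(C,X_j)$, and
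\[
\dd(X_{2j}/X_j,\sigma^+,[W_x^+]_{2j})\ge\dd(X_{2j}/X_j,C)=(\kappa-\gamma)j .
\]
By \eqref{eq:rate}, $W^+$ has rate at most $\gamma$ in this subwindow, as required.

\emph{Case 2: $\dd([\lambda]_j/C,[B]_1)=j$ for all $j$.} We exclude this case by a double count in the manner of Kaufman \cite{Kau}. Since $[B']_1\perp_{C,[B]_1}X_1$, we have
\begin{equation}\label{eq:lam}
\dd([\lambda]_j/X_1,\sigma)=j .
\end{equation}
The function $h(j)=\dd([\sigma]_j)=\dd([\sigma]_j/X_1)$ is Lipschitz, with $h(0)=0$ and $h(1)\ge1$. Fix $\gamma'\in(\gamma,1)$ and a point $k\in(0,1)$ with $h'(k)>\gamma'$. Choose $0<j\le\min\{k,1-k\}$ so that
\begin{equation}\label{eq:h}
h(k+i)-h(k)\ge\gamma'i\qquad(0\le i\le j).
\end{equation}
Put $D=(X_1,[\sigma]_k)$, $\Sigma=[\sigma]_{k+j}$ and $H=\dd(\Sigma/D)$. By \eqref{eq:coll}, $\dd(\Sigma/D,Y_k)=H$. By (D1), \eqref{eq:ass} and \eqref{eq:coll},
\begin{equation}\label{eq:info}
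H-\dd(\Sigma/D,Y_{k+j})=\dd(Y_{k+j}/D,Y_k)-\dd(Y_{k+j}/D,Y_k,\Sigma)\le\kappa j-(\kappa-\gamma)j=\gamma j.
\end{equation}
Let $\widetilde\Sigma=(\tilde s,\tilde\rho_0,\dots,\tilde\rho_r)$ be a copy of $\Sigma$ over $(D,Y_{k+j})$ with $\widetilde\Sigma\perp_{D,Y_{k+j}}\Sigma$.

Let $\bar x=x_{X_1}$ and $\bar y=x_{Y_{k+j}}$. The function $\phi=-(P_{\bar y}-P_{\bar x})/(Q_{\bar y}-Q_{\bar x})$ is definable from $(D,Y_{k+j})$. Its Taylor coefficients $\phi_q(t)=\phi^{(q)}(t)/q!$ are $\tO(1)$ whenever $v(t-s)>0$. From $W_y-W_x=\tO(\eps)$ and \eqref{eq:U} we obtain
\[
\rho_q=\phi_q(s)+\tO(\eps^{k+j})\quad(q\le r),\qquad\lambda=\phi_{r+1}(s)+\tO(\eps^{k+j}).
\]
The relations for $q\le r$ hold for the entries of $\Sigma$, and so also for those of $\widetilde\Sigma$. Define $i\in[0,j]$ by $k+i=\min\{k+j,v(\tilde s-s)\}$. As $2k\ge k+j$, Taylor's formula gives
\[
\widetilde\Sigma-\Sigma=\tO(\eps^{k+i}),\qquad\tilde\rho_r-\rho_r=(r+1)\lambda(\tilde s-s)+\tO(\eps^{k+j}).
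\]
The first relation and \eqref{eq:h} give $\dd(\widetilde\Sigma/\Sigma,D)\le H-\gamma'i$. The second shows that $(\Sigma,\widetilde\Sigma)$ determines $[\lambda]_{j-i}$. Moreover $[\lambda]_j$ is determined by $(D,Y_{k+j})$. So \eqref{eq:info}, (D1) and \eqref{eq:lam} yield
\begin{align*}
H-\gamma j\le\dd(\widetilde\Sigma/\Sigma,D,[\lambda]_j)
&=\dd(\widetilde\Sigma/\Sigma,D)+\dd([\lambda]_j/\Sigma,\widetilde\Sigma,D)-\dd([\lambda]_j/\Sigma,D)\\
&\le(H-\gamma'i)+i-j\le H-\gamma'j .
\end{align*}
This contradicts $\gamma<\gamma'$. Thus Case 1 always occurs, and the proof is complete.
\end{proof}

\section{Images and graphs}\label{sec4}

We return to ordinary real numbers. Fix $\tau\in(0,1)$, $0<\alpha<\min\{d,\beta/\tau\}$ and an integer $N>\tau/(1-\tau)$. Let $I$ be a dyadic interval of level $l$, and let $\mathcal J$ be the family of its subintervals of level $l+m$ that meet $K$. Given $\eta>0$, call $J\in\mathcal J$ {\bf heavy} for $s$ if
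\[
\#\bigl\{J'\in\mathcal J:|f_s(x_{J'})-f_s(x_J)|\le2^{-(l+m)s+\eta m}\bigr\}\ge2^{(\beta-\alpha\tau)m}.
\]

\begin{proposition}\label{prop:heavy}
There is $\eta>0$ such that for all $m\ge1/\eta$, all $0\le l\le Nm$ and all $I$,
\[
\int_{\tau-\eta}^{\tau+\eta}\#\{J\in\mathcal J:J\text{ is heavy for }s\}\,ds\le2^{(\beta-\eta)m}.
\]
\end{proposition}

\begin{proof}
Otherwise there are counterexamples with $\eta=1/k$ for all large $k$. They give a counterexample in ${}^*\R$ with $k\le m$ infinite, and $k$ has dimension zero. Since $\#\mathcal J\le2^{(\beta+o(1))m}$, the set of $s$ with at least $2^{(\beta-\eta)m}$ heavy intervals has measure at least $2^{-o(m)}$. By (D3), choose such an $s$ with $\dd([s]_1)=1$, and then a heavy $J$ with $\dd(J/s)=\kappa$.

Now $(l,m,x_J)$ is a window of cost at most $C_0(N+1)$, and $s$ is a parameter for it. By the definition of heaviness, $[U_{x_{J'}}(s)]_1$ takes at most
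\[
2^{o(m)}\,\#\mathcal J\cdot2^{-(\beta-\alpha\tau)m}\le\eps^{-\alpha-o(1)}
\]
values as $J'$ runs over the heavy intervals. So the rate is at most $\alpha$, contrary to Theorem \ref{thm:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:holder}, only the lower bounds for $f_s$ remain. Sum Proposition \ref{prop:heavy} over the at most $2^{\beta l+o(m)}$ intervals $I$ that meet $K$, and apply Markov's inequality and the Borel--Cantelli lemma. For almost every $s$ near $\tau$, for all large $m$ and all $l\le Nm$, there are then at most $2^{\beta(l+m)-\eta m/2}$ heavy intervals in total. Fix such an $s$.

Let $0<\eta'<\min\{\beta,\eta/(2N+2)\}$. By Frostman's lemma, $K$ carries a probability measure $\nu$ with $\nu(J)\lesssim|J|^{\beta-\eta'}$. The $\nu$-measures of the heavy intervals are summable over all these $(l,m)$. So there are $m_0$ and a set $K'$ with $\nu(K')>0$ that meets no heavy interval with $m\ge m_0$. For $x\in K'$ and large $m$, \eqref{eq:holder} gives
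\begin{equation}\label{eq:mass}
\nu\bigl\{x'\in I_l(x):|f_s(x')-f_s(x)|\le2^{-(l+m)s}\bigr\}\lesssim2^{-\beta l-\alpha\tau m+\eta'(l+m)}.
\end{equation}
We apply the mass distribution principle to the images of $\nu|_{K'}$. For $f_s(K)$, use \eqref{eq:mass} with $l=0$. For the graph, use $m=\lfloor l(1-s)/s\rfloor$. Then $2^{-l}\le2^{-(l+m)s}$, and $l\le Nm$ if $l$ is large and $s$ is near $\tau$. Letting $\eta'\to0$, we find
\[
\hd f_s(K)\ge\frac{\alpha\tau}{s},\qquad\hd G_{f_s}(K)\ge\beta+\frac{\alpha\tau}{s}(1-s)
\]
for almost every $s$ in a neighbourhood of $\tau$.

Given $k\in\N$, we may choose $\alpha$ and the neighbourhood so that $\alpha\tau/s\ge\min\{d,\beta/s\}-1/k$ on it. Countably many such neighbourhoods cover $(0,1)$. Now let $k\to\infty$, and note that $\beta+(1-s)\min\{d,\beta/s\}=\min\{\beta+d-ds,\ \beta/s\}$.
\end{proof}

\section{Riemann functions and other series}\label{sec5}

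The function $R_{a,b,\Theta}$ is the series $S_\tau$ of \eqref{eq:S} with
\[
\lambda_n=n^a,\qquad c_n=e(\theta_n),\qquad w=\frac1{2a},\qquad\tau=\frac{2b-1}{2a}.
\]
We shall show that every interval contains a regular set of Hausdorff dimension $1$.

\subsection{Nearly equal sums of two powers}
Say that $a>2$ has {\bf property (P)} if for some $\eta>0$ the inequality
\begin{equation}\label{eq:P}
|n_1^a+n_2^a-n_3^a-n_4^a|\le N^\eta
\end{equation}
has $O(N^{2-\eta})$ solutions in positive integers $n_i\le N$ with $\{n_1,n_2\}\ne\{n_3,n_4\}$.

\begin{theorem}\label{thm:pau}
For each integer $a\ge3$ there is $c>0$ such that, uniformly in $k\in\Z$, the equation $n_1^a+n_2^a-n_3^a-n_4^a=k$ has $O(N^{2-c})$ solutions in positive integers $n_i\le N$ with $\{n_1,n_2\}\ne\{n_3,n_4\}$.
\end{theorem}

For $k=0$ this goes back to Hooley; see Skinner and Wooley \cite[Theorem 1.2]{SW}. For $k\ne0$ it is contained in McGrath \cite[Theorem 1.1]{McG}. The cases $a\ne4$ appear earlier in Chen, Kerr, Maynard and Shparlinski \cite{CKMS}, who used them to find Weyl sums of square-root size at infinitely many scales. We need that size at most scales.

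\begin{lemma}\label{lem:P}
Every integer $a\ge3$, and almost every real $a>2$, has property (P).
\end{lemma}

\begin{proof}
For integers, sum Theorem \ref{thm:pau} over $|k|\le N^{c/2}$.

Now fix $a_0\in(2,3)$, put $\eta=(a_0-2)/4$, and consider $a\ge a_0$. We may assume $n_1\ge n_2$, $n_3\ge n_4$ and $n_1\ge n_3$. If $n_1=n_3$ or $n_2\ge n_4$, the left side of \eqref{eq:P} is $|n_1^a-n_3^a|+|n_2^a-n_4^a|$. Since $n^a-(n-1)^a\ge n$, there are $O(N^{1+2\eta})$ such solutions. There are $O(N^{4\eta})$ with $n_1\le2N^\eta$.

For the remaining quadruples, $n_1>n_3\ge n_4>n_2$. Put
\[
g(a)=\log\int_{n_3}^{n_1}u^{a-1}du-\log\int_{n_2}^{n_4}u^{a-1}du .
\]
Then $g'$ is the difference of two weighted means of $\log u$. The first weight is increasing and $\log(u/n_4)\ge(u-n_4)/n_1$ on its support, so $g'\ge(n_1-n_4)/(2n_1)$. Also \eqref{eq:P} implies $|g(a)|\lesssim N^\eta n_1^{1-a_0}/(n_1-n_3)$. So \eqref{eq:P} holds on a set of $a\ge a_0$ of measure
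\[
\lesssim\frac{N^\eta n_1^{2-a_0}}{(n_1-n_3)(n_1-n_4)}.
\]
The sum over all quadruples is $O(N^{2-3\eta}\log^2N)$. Apply Markov's inequality and the Borel--Cantelli lemma along $N=2^k$, and then let $a_0\downarrow2$.
\end{proof}

\subsection{Regular sets for $a>2$}

\begin{lemma}\label{lem:mean}
Let $a$ have property (P). Let $\lambda_k=k^a$, $|c_k|=k^p$ with $p\ge0$, and $w=(2p+1)/(2a)$. There is $\theta>0$ such that
\[
\frac1{|J|}\int_JL_n(x)^2dx\lesssim1
\]
for all $n\ge0$ and all intervals $J$ in a fixed bounded set with $2^{-\theta n}\le|J|\le1$.
\end{lemma}

\begin{proof}
Take $\theta=\min\{\eta,\frac12\}/a$, with $\eta$ from (P). For $0<y\le1$ and $N=y^{-1/a}$ we have
\[
\psi(x+\ii y)=\sum_kb_ke(k^ax),\qquad|b_k|=N^{-1/2}(k/N)^pe^{-2\pi(k/N)^a},\qquad\sum_k|b_k|^2\approx1 .
\]
In particular $|\psi(z)|\lesssim1+(\im z)^{-1/(2a)}$. So $L$ is finite, and $L_n\lesssim1+n$ on bounded sets. Write $\mathbb E$ for the mean over $x\in J$. Majorizing $\mathbf 1_J$ by a band-limited function gives the standard inequality
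\begin{equation}\label{eq:mv}
\mathbb E\Bigl|\sum_kd_ke(\mu_kx)\Bigr|^2\lesssim\sum_{|\mu_k-\mu_{k'}|\le1/|J|}|d_kd_{k'}| .
\end{equation}
If $0<|k^a-k'^a|\le1/|J|$, then $k,k'\le1/|J|$. Hence $\mathbb E|\psi(x+z)|^2\lesssim1+(\im z)^{1/a}|J|^{-2}$ for all $z\in\HH$.

Now let $y=2^{-n}$ and $A(x)=\sup_z|\psi(z)|e^{-\varrho(z,x+\ii y)}$. By the sub-mean value inequality, $A(x)^2$ is at most a constant times the integral of $|\psi(x+z)|^2e^{-2\varrho(z,\ii y)}$ with respect to hyperbolic area. A ball of radius $r$ has area $O(e^r)$, we have $\im z\le ye^{\varrho(z,\ii y)}$, and $2-1/a>1$. Therefore
\begin{equation}\label{eq:A}
\mathbb EA^2\lesssim1+y^{1/a}|J|^{-2}\lesssim1 .
\end{equation}

For the lower bound on $|\psi|$, take a Schwartz function $\phi\ge0$ with integral $1$ and with $\widehat\phi$ supported in $[-1,1]$. For $1\le T\le N^\eta$ write
\begin{equation}\label{eq:Q}
\int|\psi(x+Tyu+\ii y)|^2\phi(u)\,du=\sum_k|b_k|^2+Q(x).
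\end{equation}
Here $Q$ has frequencies $k_1^a-k_2^a$ with $0<|k_1-k_2|\le NT^{-1/a}$, and the corresponding coefficients are at most $|b_{k_1}b_{k_2}|$ in modulus. Apply \eqref{eq:mv} to $Q$, noting that $1/|J|\le N^\eta$. The diagonal terms contribute $O(T^{-1/a})$. By (P) and the rapid decay of $b_k$ for $k>N$, the others contribute $O(N^{-\eta})$. So $\mathbb E|Q|^2\lesssim T^{-1/a}$.

By this and \eqref{eq:A}, outside a proportion $O(T^{-1/a})$ of $J$ we have $A(x)\le T$, and \eqref{eq:Q} is $\gtrsim1$. For such $x$, $|\psi(x+Tyu+\ii y)|\le T(1+T|u|)^2$. So the range $|u|>T$ is negligible in \eqref{eq:Q} once $T$ exceeds a constant $T_0$. It follows that $|\psi(x+Tyu+\ii y)|\gtrsim1$ for some $|u|\le T$. Increasing $T_0$ if necessary, we get $L_n(x)\le5\log T$.

Thus for $T_0\le T\le N^\eta$, we have $L_n>5\log T$ on a proportion $O(T^{-1/a})$ of $J$. Together with $L_n\lesssim1+\log N$, this proves the lemma.
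\end{proof}

\begin{proposition}\label{prop:K}
Under the hypotheses of Lemma \ref{lem:mean}, every non-degenerate interval contains a regular set of Hausdorff dimension $1$.
\end{proposition}

\begin{proof}
We use the induction behind the Lov\'asz local lemma, as in \cite{PS}. Let $I$ be a dyadic interval whose closure lies in the given one. Put
\[
Z_k(x)=2^{-k}\sum_{2^k\le n<2^{k+1}}L_n(x)^2,
\]
and let $Z_k^*(x)$ be the supremum of $Z_k$ on $I_{2^{k+1}}(x)$. Since $L$ is Lipschitz, $Z_k^*\lesssim1+Z_k$. By Lemma \ref{lem:mean} there are $C$ and integers $D\ge1$, $k_0$ such that for $k\ge k_0$, the interval $I$ is a union of intervals of level $2^{k+1-D}$, and $Z_k^*$ has mean at most $C$ on each. Put $M=2^{D+1}C$ and
\[
K=\{x\in\overline I:Z_k(x)\le M\text{ for all }k\ge k_0\}.
\]
This set is compact and regular.

Suppose $\hd K<1-\eta$ for some $\eta>0$. Cover $K$ by short open intervals $O$ with $\sum|O|^{1-\eta}\le1$. Let $V_k$ be the union of the intervals of level $2^{k+1}$ that meet some $O$ with $2^{-2^{k+1}}<|O|\le2^{-2^k}$. Then $|V_k|\le3\cdot2^{-\eta2^k}$. If the cover is fine enough, $V_k$ is empty for $k<k_0$, and $|V_k|\le2^{-k-2}|I|$ for all $k$.

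Let $E_k=I$ for $k<k_0$, and $E_k=E_{k-1}\setminus(\{Z_k^*>M\}\cup V_k)$ for $k\ge k_0$. We claim that $|E_k|\ge|E_{k-1}|/2$. If this holds below $k$, then $|E_{k-D}|\le2^{D-1}|E_{k-1}|$ and $|E_{k-1}|\ge2^{-k}|I|$. As $E_{k-D}$ is a union of intervals of level $2^{k+1-D}$,
\[
|E_{k-1}\setminus E_k|\le\frac CM|E_{k-D}|+|V_k|\le\frac12|E_{k-1}|.
\]
This proves the claim. So $\bigcap_k\overline{E_k}$ is non-empty. Its points belong to $K$ but to no $O$, a contradiction.
\end{proof}

\subsection{The range $1<a\le2$}
For $1<a<2$ we use van der Corput's $B$-process, which exchanges $a$ and $a'=a/(a-1)>2$.

\begin{lemma}\label{lem:dual}
Let $1<a<2$, and let $a'$ have property (P). Then every non-degenerate interval contains a regular set of dimension $1$ for $\Psi(z)=\sum_{n\geq1} e(n^az)$ and $w=1/(2a)$.
\end{lemma}

\begin{proof}
By conjugation it suffices to treat a compact interval $I\subset(0,\infty)$. Put
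\[
\widetilde\Psi(z)=\sum_{k\ge1}k^{a'/2-1}e(k^{a'}z),\qquad\chi(z)=-(az)^{1-a'}/a' .
\]
We claim that for $\re z\in I$ and $0<\im z\le y_0$, with $y_0$ small,
\begin{equation}\label{eq:B}
\Psi(z)=C_a\,z^{(1-a')/2}\,\widetilde\Psi(\chi(z))+O(1),\qquad C_a\ne0 .
\end{equation}
By Poisson summation, $\frac12+\Psi(z)$ is the symmetric sum over $k\in\Z$ of $A_k=\int_0^\infty e(u^az-ku)\,du$. For $k\le0$, rotate the ray of integration upwards by a small fixed angle. This gives $A_0=O(1)$, and $A_k=(2\pi\ii k)^{-1}+O(|k|^{-1-a})$ for $k<0$.

For $k>0$, put $u_k=(k/(az))^{a'-1}$ and $\Omega=ku_k$. Then $A_k=u_k\int e(\Omega(\xi^a/a-\xi))\,d\xi$. Move the path to $\xi=t\exp(\ii\eta\min\{t-1,1\})$, $t\ge0$, with $\eta$ small and fixed. On this path $\im(\xi^a/a-\xi)>0$, except at the endpoint $0$ and the saddle point $1$. If $y_0$ is small, then $\arg\Omega$ is small and negative, so $|e(-\Omega/a')|\le1$. Laplace's method at the two points gives, uniformly in $z$,
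\[
A_k=\frac1{2\pi\ii k}+O(k^{-1-a})+\frac{e(1/8)\,u_k}{\sqrt{(a-1)\Omega}}\,e(-\Omega/a')+O(k^{-1-a'/2}).
\]
The terms $(2\pi\ii k)^{-1}$ cancel in pairs, and $-\Omega/a'=k^{a'}\chi(z)$. This proves \eqref{eq:B}.

Proposition \ref{prop:K} applies to $\widetilde\Psi$, whose weight $(a'-1)/(2a')$ equals $w$. Choose a compact set $K$ in the interior of $I$ such that $\chi(K)$ is regular for $\widetilde\Psi$ and has dimension $1$. The map $\chi$ is conformal near $I$ and increasing on $I$. So in the region of \eqref{eq:B} it changes heights by bounded factors and hyperbolic distances by $O(1)$. For $x\in K$ and $z$ outside that region, $|\psi(z)|\lesssim1+(\im z)^{-1/(2a)}\lesssim e^{\varrho(z,x+\ii2^{-n})}$. Finally $L_n^{\widetilde\Psi}(\chi(x))=O(\sqrt{n+1})$, so the error in \eqref{eq:B} does not affect the second condition in \eqref{eq:L} for large $n$. Hence $L_n(x)\le L_n^{\widetilde\Psi}(\chi(x))+O(1)$, and $K$ is regular.
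\end{proof}

\begin{lemma}\label{lem:mod}
Let $\Psi$ be a non-zero cusp form of weight $2w$ for $\Gamma_0(N)$, or let $\Psi(z)=\sum_{n\ge1}e(n^2z)$ and $w=1/4$. Then every non-degenerate interval contains a regular set of positive measure.
\end{lemma}

\begin{proof}
In the first case let $g=\Psi$ and $\Gamma=\Gamma_0(N)$. In the second let $g=1+2\Psi$ and $\Gamma=\Gamma_0(4)$. Fix $z_0$ with $g(z_0)\ne0$, and put $D(z)=\varrho(z,\Gamma z_0)$. The function $(\im z)^w|g(z)|$ is $\Gamma$-invariant and $O(e^{D(z)/4})$, and $D\in L^2(\Gamma\backslash\HH)$.

Apply Birkhoff's theorem to the geodesic flow, and recall that geodesic rays with a common endpoint stay at bounded distance. For almost every $x$ we get $\sum_{n<N}D(x+\ii2^{-n})^2=O(N)$. Choose a compact set of positive measure on which this bound is uniform. On it, $L_n(x)\le D(x+\ii2^{-n})+O(1)$. The constant term of $g$ is harmless, because $D(x+\ii2^{-n})=O(\sqrt{n+1})$.
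\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riem}]
Let $\mathcal A$ consist of $2$, the numbers with property (P), and their conjugate exponents. By Lemma \ref{lem:P}, it has full measure and contains the stated values. For $a\in\mathcal A$, Proposition \ref{prop:K}, Lemma \ref{lem:dual} or Lemma \ref{lem:mod} provides a regular set of dimension $1$ in each interval with rational endpoints. When $a>2$, this holds for arbitrary phases. Theorem \ref{thm:main}, applied to these countably many sets with $\vartheta=0$ and $\vartheta=-\pi/2$, gives the lower bounds. Lemma \ref{lem:upper} gives the upper bounds.
\end{proof}

\subsection{Fractional integrals and cusp forms}
If $\psi$ is bounded, the proof of Lemma \ref{lem:holder} shows that $S_\tau$ is $\tau$-H\"older on $\R$. This gives the upper bounds in both corollaries.

\begin{proof}[Proof of Corollary \ref{cor:frac}]
Take $\lambda_n=n$, $c_n=n\widehat f(n)$ and $w=1-H$. The gradient of the Poisson extension of $f$ has length $4\pi|\Psi|$, so $\psi$ is bounded. Suppose $L_n(x)\to\infty$ along some sequence of pairs $(n,x)$ with $n\geq0$. A subsequence of the functions $2^{nH}(f(x+2^{-n}\,\cdot)-f(x))$ converges locally uniformly to an $H$-H\"older function. The limit is non-constant, by the lower bound on oscillations. Yet its Poisson extension has zero gradient, by \eqref{eq:L}. This is impossible, so $[0,1]$ is regular. Since
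\[
I^\nu f=2(2\pi)^{-\nu}\re\bigl(e^{-\ii\pi\nu/2}S_{H+\nu}\bigr),
\]
Theorem \ref{thm:main} applies with $\vartheta(\tau)=\pi(H-\tau)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
With $w=k/2$ the function $\psi$ is bounded. Apply Lemma \ref{lem:mod} and Theorem \ref{thm:main}.
\end{proof}

\section{Open questions}\label{sec6}

\subsection{Riemann functions}
Exceptional orders do occur in Theorem \ref{thm:main}. To exclude them for $R_{a,b}$, one must know more about Weyl sums than regularity.

\begin{question}
Is the exceptional set of $b$ in Theorem \ref{thm:riem} empty when $a\geq3$ is an integer? For example, does the graph of $\sum n^{-2}\sin(2\pi n^3x)$ have dimension $3/2$?
\end{question}

A positive answer to the next question would give $\mathcal A=(1,\infty)$.

\begin{question}
Does every real $a>2$ have property (P)?
\end{question}

\subsection{General series}
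The equality of the Hausdorff and Assouad dimensions of $K$ entered through \eqref{eq:ass}, which plays the role of stickiness. The random model of \cite{LLZ} needs no such condition, and it also yields images of positive area.

\begin{question}
Does Theorem \ref{thm:main} hold for every regular set, with $\beta=\hd K$? Does $S_\tau(K)$ have positive area for almost every $\tau<\beta/2$?
\end{question}

\end{document}
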